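\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\rp}[1]{\mathbf{#1}}
\newcommand{\rb}[1]{\overline{\mathbf{#1}}}

\begin{document}

\begin{center}
{\Large\bf Three-Family Flipped $SU(5)$ From Rigid D-branes\\[2mm]
With Supersymmetric Type IIB Fluxes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We present a flipped $SU(5)$ model on the Type IIB $\Z_2\times\Z_2'$
orientifold whose net chiral spectrum under $SU(5)\times U(1)_X$ is exactly
three families. It contains the GUT and electroweak Higgs multiplets and has no
adjoint or symmetric representation of $SU(5)$. All RR tadpoles cancel, the
K-theory constraints hold, and $U(1)_X$ is massless. The branes and the
three-form flux preserve the same $N=1$ supersymmetry in Minkowski space, and
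the flux fixes the dilaton and all complex structure moduli. The up-type Yukawa
coupling is perturbative. There are three $\rp{10}+\rb{10}$ pairs, and we prove
that this is the smallest non-zero number available to factorizable branes on
this orientifold. The remaining matter is vector-like under
$SU(5)\times U(1)_X$.
\end{abstract}

\section{Introduction}

A string vacuum can describe our world only if it has the observed chiral
matter and the Higgs fields needed to break its gauge group. Flipped $SU(5)$
\cite{flipped} is a natural target for D-brane constructions because it asks
for little. Its families and Higgs fields fit into representations with at most
two indices, and a $\rp{10}+\rb{10}$ pair breaks the unified group. Meeting
these requirements together on a supersymmetric toroidal orientifold has
nevertheless been difficult.

Most attempts use the $\T^6/(\Z_2\times\Z_2)$ orientifold of \cite{CSU}. There
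every $U(5)$ stack has three adjoints, and searches for three families produce
chiral $\rp{15}$'s \cite{CPS,CKMNW,GS}. Chen, Mayes and Nanopoulos \cite{CMN}
added Type IIB three-form fluxes in order to stabilize moduli. Of their two
examples with supersymmetric flux, one violates a K-theory constraint and the
other has no massless $U(1)_X$. Their final model uses a flux that breaks
supersymmetry. It has four $\rp{10}$'s, two $\rb{10}$'s and two $\rb{15}$'s, so
the net number of $\rp{10}$'s is two.

Later work removed some of these defects. Chen, Li and Nanopoulos \cite{CLN}
obtained three net $\rp{10}$'s in Type IIA AdS vacua, where fluxes relax the
tadpole conditions. They noted that a GUT Higgs pair still forces chiral
$\rp{15}$'s, and hence the wrong net number of $\rb{5}$'s. Cveti\v{c} and
Langacker \cite{CL} avoided chiral $\rp{15}$'s on a $\Z_4\times\Z_2$
orientifold, in a model with four families and no flux. Adjoints can be removed
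with the rigid branes of \cite{BCMS,DT}. These have recently given three-family
Pati-Salam flux vacua \cite{MSLW}, while searches for three-family $SU(5)$ on
related orbifolds have met obstructions \cite{FH,EHS}. Flipped models are also
known in Gepner orientifolds \cite{ADKS}, heterotic orbifolds \cite{KK} and
F-theory \cite{CC}, which lie outside the class studied here.

In this letter we construct a model with rigid magnetized branes that has the
following properties.
\begin{enumerate}
\item Its net chiral spectrum under $SU(5)\times U(1)_X$ is
$3\times(\rp{10}_1+\rb{5}_{-3}+\rp{1}_5)$.
\item It contains $\rp{10}_1+\rb{10}_{-1}$ and $\rp{5}_{-2}+\rb{5}_2$ Higgs
pairs, and no $\rp{24}$, $\rp{15}$ or $\rb{15}$.
\item It satisfies the tadpole and K-theory conditions, and $U(1)_X$ is
massless.
\item Both the open and the closed string sectors are supersymmetric, with the
dilaton and all complex structure moduli fixed.
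\end{enumerate}
To our knowledge, no earlier supersymmetric toroidal orientifold has the first
three properties, with or without flux. Our consistency criteria are those of
\cite{CMN,BCMS,MSLW}. As in those papers the flux vacua contain magnetized
D9-branes, and we rely on the usual treatment of their Freed-Witten anomaly,
recalled in section 2.5. We also give a version without flux, where that issue
does not arise. The model is not fully realistic, for reasons listed in the
conclusions.

Section 2 collects the model building rules. In section 3 we determine which
branes can carry the $U(5)$ factor. Section 4 presents the model and checks each
condition, and section 5 contains our conclusions.

\section{Rigid D-branes with Type IIB Flux on the
$\T^6/(\Z_2\times\Z_2')$ Orientifold}

\subsection{Magnetized Fractional D-branes}

The orbifold group acts on $\T^2_1\times\T^2_2\times\T^2_3$ by inverting two
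tori at a time. We choose the discrete torsion that gives
$(h_{11},h_{21})=(51,3)$ in Type IIB, which is opposite to the choice in
\cite{CMN}. One class of orientifold planes must then have positive net charge,
and we take it to be the O3-planes. The rules for this background were derived
in \cite{BCMS}, and section 2 of \cite{MSLW} summarizes them. We use the charge
basis of the T-dual intersecting branes.

Set $\beta_i=1$ if $\T^2_i$ carries a half unit of $B$-field (a tilted torus in
Type IIA), and $\beta_i=0$ otherwise. Let $k=\sum_i\beta_i$. On each torus a
brane has coprime integers $(n^i,m^i)$. We write $v^i=(n^i,l^i)$, where
$l^i=m^i$ for $\beta_i=0$ and $l^i=2m^i+n^i$ for $\beta_i=1$. In Type IIB,
$l^i$ is the wrapping number. A D3-brane therefore has $v^i=(2^{\beta_i},0)$,
and a D7$_i$-brane has $l^i=0$.

The dual one-cycle passes through two of the four fixed points of $\T^2_i$:
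\begin{equation}
\begin{array}{c|ccc}
(n,m)&(\text{odd},\text{odd})&(\text{odd},\text{even})&(\text{even},\text{odd})\\ \hline
\text{fixed points}&\{1,4\}\text{ or }\{2,3\}&\{1,3\}\text{ or }\{2,4\}&
\{1,2\}\text{ or }\{3,4\}
\end{array}
\label{parity}
\end{equation}
Let $e_1,\dots,e_4$ be orthonormal vectors labelled by the fixed points. A rigid
brane is specified by a vector $t^i=\pm e_\mu\pm e_\nu$ on each torus, with
$\{\mu,\nu\}$ taken from (\ref{parity}). The signs encode the discrete Wilson
lines and Chan-Paton eigenvalues. Up to normalization, the RR charge is
\begin{equation}
\Pi=\big(\,v^1v^2v^3\,;\;\;v^1t^2t^3,\;\;t^1v^2t^3,\;\;t^1t^2v^3\,\big).
\label{charge}
\end{equation}
Juxtaposition denotes the tensor product, and the last three entries are the
twisted charges.

The orientifold image $x'$ of a stack $x$ is obtained from $l^i\to-l^i$ and
$t^i\to Rt^i$. Here $R$ exchanges $e_3$ and $e_4$ if $\beta_i=1$, and is trivial
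otherwise. We call a charge \emph{invariant} if it equals its image. A stack of
$N_x$ rigid branes has gauge group $U(N_x)$, or $USp(2N_x)$ for the invariant
stacks used below. It has no adjoint chiral multiplets.

\subsection{The Massless Spectrum}

For two stacks $x,y$ define
\begin{equation}
J_i=2^{-\beta_i}(n_x^il_y^i-l_x^in_y^i),\qquad
\kappa_i=t_x^i\cdot t_y^i,\qquad
\nu_\pm=\prod_{i=1}^3\frac{J_i\pm\kappa_i}{2}.
\label{nu}
\end{equation}
The intersection number of \cite{BCMS} is then
\begin{equation}
\Pi_x\cdot\Pi_y=\tfrac14\big(J_1J_2J_3+J_1\kappa_2\kappa_3
+\kappa_1J_2\kappa_3+\kappa_1\kappa_2J_3\big)=\nu_++\nu_- .
\label{index}
\end{equation}
It is the net number of chiral multiplets in
$(\overline{\mathbf N}_x,\mathbf N_y)$. Likewise $\Pi_{x'}\cdot\Pi_y$ counts
$(\mathbf N_x,\mathbf N_y)$. Taking images reverses the sign of (\ref{index}),
so two invariant charges have zero intersection.

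The two terms $\nu_\pm$ also count the vector-like states, by the standard
parity projection of zero modes \cite{FH,AKO}. On $\T^2_i$ the Dirac index is
$J_i$, and the index weighted by the inversion is $\kappa_i$. Thus
$(J_i\pm\kappa_i)/2$ are the indices of the even and odd modes. There is no
cancellation within either index. For $J_i\neq0$ all modes have the same
chirality. For $J_i=0$ there are no modes if $\kappa_i=0$, and there are two
modes of opposite chirality and opposite parity if $\kappa_i=\pm2$. The orbifold
keeps products of three even modes or of three odd modes. The sector therefore
contains $|\nu_+|+|\nu_-|$ chiral multiplets, and a negative $\nu_\pm$ indicates
the conjugate representation.

The net numbers of antisymmetric and symmetric tensors of $U(N_x)$ are
$\frac12(\Pi_{x'}\cdot\Pi_x\pm\Pi_O\cdot\Pi_x)$ respectively, where
\begin{equation}
\Pi_O\cdot\Pi_x=-2^{1-k}\big(l^1l^2l^3+l^1n^2n^3+n^1l^2n^3+n^1n^2l^3\big).
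\label{O}
\end{equation}

\subsection{Type IIB Fluxes}

The flux $G_3=F_3-\tau H_3$ generates the superpotential
$W=\int G_3\wedge\Omega$ and carries D3 charge \cite{GKP,KST}. In units where
$4\pi^2\alpha'=1$ this charge is
\begin{equation}
N_{flux}=\int_{\T^6}H_3\wedge F_3 .
\end{equation}
We write $dz^i=d\xi^i+U_i\,d\eta^i$ and orient the torus as in \cite{KST}, with
$\int d\xi^1d\xi^2d\xi^3d\eta^1d\eta^2d\eta^3=1$. For our discrete torsion the
periods of $F_3$ and $H_3$ on $\T^6$ are multiples of $4$, compared with $8$ for
the other choice \cite{BLT,CU,KO}. A $B$-field on a single torus does not force
the odd quanta of \cite{FP}, since each three-torus carrying flux still meets an
even number of exotic O3-planes.

\subsection{Supersymmetry Conditions}

\subsubsection{The Closed String Sector}

Supersymmetry requires $G_3$ to be a primitive $(2,1)$-form. We use a rescaling
of the flux of \cite{KST,CU}. For a positive integer $j$ take
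\begin{align}
H_3&=-4\,(d\xi^1d\xi^2d\xi^3+d\eta^1d\eta^2d\eta^3),\nonumber\\
F_3&=4j\,\big[\,2\,d\xi^1d\xi^2d\xi^3-(d\eta^1d\xi^2d\xi^3+\text{cyclic})
\nonumber\\
&\qquad\quad+(d\eta^1d\eta^2d\xi^3+\text{cyclic})-d\eta^1d\eta^2d\eta^3\,\big].
\label{flux}
\end{align}
Then $N_{flux}=48j$. Put $\rho=e^{2\pi i/3}$. At $U_i=\rho$ and $\tau=j\rho$,
\begin{equation}
G_3=\frac{4j}{1-\rho}\,\big(d\bar z^1dz^2dz^3+dz^1d\bar z^2dz^3
+dz^1dz^2d\bar z^3\big).
\label{G3}
\end{equation}
To check this, note that the bracket has coefficients $3$, $\rho-1$, $1-\rho$
and $3\rho$ on the monomials with $0,1,2,3$ factors of $d\eta$, and that
$3/(1-\rho)=2+\rho$. The form (\ref{G3}) has one leg on each torus, so it is
primitive for all torus areas.

Now let $\lambda_0=\delta\tau/(2i\,\mathrm{Im}\,\tau)$ and
$\lambda_i=\delta U_i/(2i\,\mathrm{Im}\,\rho)$. Under these variations
$G_3\to G_3+\lambda_0(G_3-\bar G_3)$ and
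$dz^i\to dz^i+\lambda_i(dz^i-d\bar z^i)$. Hence
\begin{equation}
W=c\,(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)
+c'\lambda_0(\lambda_1+\lambda_2+\lambda_3)+O(\lambda^3),\qquad cc'\neq0 .
\end{equation}
The Hessian has determinant $-3c^2c'^2\neq0$. So the flux fixes $\tau$ and the
three $U_i$ at a point where $W=dW=0$. Since $h_{21}=3$, there are no other
complex structure moduli.

\subsubsection{The Open String Sector}

Let $\chi_i$ be $2^{-\beta_i}$ times the area of $\T^2_i$. At the orbifold point
a brane is supersymmetric when
\begin{equation}
L\equiv\prod_{i=1}^3(n^i+i\chi_il^i)\quad\text{is real and positive.}
\label{susy}
\end{equation}
We will need one consequence of this, a form of an inequality used in
\cite{DTay}. Define
\begin{equation}
P^I=(n^1n^2n^3,\,-n^1l^2l^3,\,-l^1n^2l^3,\,-l^1l^2n^3),\qquad
\gamma_I=(1,\,\chi_2\chi_3,\,\chi_1\chi_3,\,\chi_1\chi_2),
\end{equation}
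with $I=0,\dots,3$. The phases $\theta_i$ of the factors in (\ref{susy}) sum to
zero modulo $2\pi$. This gives $\gamma_0P^0+\gamma_1P^1=L\cos^2\theta_1$ and
$\gamma_2P^2+\gamma_3P^3=L\sin^2\theta_1$, and similarly for the other tori.
Therefore
\begin{equation}
\gamma_IP^I+\gamma_JP^J\geq0\qquad(I\neq J).
\label{pair}
\end{equation}
Being linear, (\ref{pair}) also holds for the total charge of any set of
supersymmetric branes.

\subsection{RR Tadpoles and K-theory Constraints}

The untwisted tadpole conditions are
\begin{equation}
\sum_xN_xP^0_x+2^{k-1}N_{flux}=-16,\qquad
\sum_xN_xP^i_x=16\quad(i=1,2,3).
\label{bulk}
\end{equation}
The flux term has this coefficient because the flux counts as $N_{flux}/2$
D3-branes, each with $P^0=2^k$.

The twisted part of $\sum_xN_x(\Pi_x+\Pi_{x'})$ must vanish. Our model has
$\beta=(1,0,0)$. Writing $t^\pm=\frac12(t^1\pm Rt^1)$, the condition is that the
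following five tensors vanish:
\begin{gather}
\Sigma_1=\sum_xN_xn^1_x\,t^2_xt^3_x,\qquad
\Sigma_2=\sum_xN_xn^2_x\,t^+_xt^3_x,\qquad
\Sigma_3=\sum_xN_xn^3_x\,t^+_xt^2_x,\nonumber\\
\Sigma_4=\sum_xN_xl^2_x\,t^-_xt^3_x,\qquad
\Sigma_5=\sum_xN_xl^3_x\,t^-_xt^2_x .
\label{twisted}
\end{gather}

The K-theory constraints follow from the absence of global anomalies on $USp(2)$
probes \cite{Uranga,BCMS}. For every invariant rigid brane $\pi$ we require
\begin{equation}
\sum_xN_x\,\pi\cdot\Pi_x\in2\Z .
\label{K}
\end{equation}
Such a brane is parallel to an O-plane. For $\beta=(1,0,0)$, invariance of
$v^1t^2t^3$ requires $l^1=0$. The other two twisted charges then leave only
D3-branes with $Rt^1=t^1$ and D7$_1$-branes with $Rt^1=-t^1$.

The flux $H_3$ restricts to zero on D3- and D7-branes, but not on D9-branes. A
magnetized D9-brane and its image have opposite Freed-Witten anomalies. Ways of
cancelling them within the pair are discussed in \cite{CU,MS}. Following
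\cite{CMN,BCMS}, we allow such pairs and impose no further condition on them.

\subsection{The Green-Schwarz Mechanism}

Let $Q_x$ generate the $U(1)$ of stack $x$. A combination $\sum_xc_xQ_x$ has no
St\"uckelberg coupling to the untwisted or twisted RR fields if
\begin{equation}
\sum_xc_xN_x(\Pi_x-\Pi_{x'})=0 ,
\label{GS}
\end{equation}
that is, if $\sum_xc_xN_x\Pi_x$ is invariant.

\section{Flipped $SU(5)\times U(1)_X$ Model Building}

\subsection{The Required Fields}

We normalize $X$ so that one family is
\begin{equation}
F=\rp{10}_1=(Q,d^c,\nu^c),\qquad \bar f=\rb{5}_{-3}=(u^c,L),\qquad
l^c=\rp{1}_5=e^c .
\end{equation}
The neutral components of $H=\rp{10}_1$ and $\bar H=\rb{10}_{-1}$ break the
unified group. The electroweak doublets lie in $h=\rp{5}_{-2}$ and
$\bar h=\rb{5}_2$. The up-type, charged lepton and down-type masses come from
$F\bar f\bar h$, $\bar fl^ch$ and $FFh$ respectively \cite{flipped}.

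\subsection{The $U(5)$ Stack}

All two-index tensors of $SU(5)$ arise between the $U(5)$ stack $a$ and its
image. Three net $\rp{10}$'s and no net $\rp{15}$ require
\begin{equation}
\Pi_{a'}\cdot\Pi_a=\Pi_O\cdot\Pi_a=\pm3 .
\label{three}
\end{equation}
A GUT Higgs pair requires both chiralities in this sector, so $a$ must be
parallel to $a'$ on one torus. On the orientifold of \cite{CMN} this forces
$\Pi_{a'}\cdot\Pi_a=0$, which is the obstruction noted in \cite{CLN,CL}. In our
background the twisted terms of (\ref{index}) survive and can be odd. The
possibilities are very limited.

\medskip\noindent
\textbf{Proposition.} \emph{Consider supersymmetric factorizable branes obeying
(\ref{bulk}), with any $\beta_i$ and any $N_{flux}\geq0$. Suppose that a $U(5)$
stack obeys (\ref{three}) and that its $a'a$ sector contains both chiralities.
Then this sector has at least three vector-like pairs. Up to permuting the tori,
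reversing pairs of orientations and taking the image, equality holds only for}
\begin{equation}
v_a=(5,1)(2,-1)(2^{\beta_3},0),\qquad\beta_1=1,\quad\beta_2=0 .
\label{stack}
\end{equation}

\noindent\emph{Proof.} The charge of a non-rigid brane is a sum of two or four
rigid charges differing in the signs of the $t^i$. These all have the same value
of $\Pi'\cdot\Pi$, and the cross terms occur in equal pairs. The total is
therefore even, so $a$ must be rigid.

Let $J_i=2^{1-\beta_i}n^il^i$ and $\kappa_i$ refer to the $a'a$ sector. We have
$\kappa_i=2$ if $\beta_i=0$. If $\beta_i=1$, then $\kappa_i=1$ for odd $n^i$ and
$\kappa_i=\pm2$ for even $n^i$.

Since $\nu_+\nu_-<0$, some $J_i$ vanishes, say $J_3$. If a second one vanished,
(\ref{susy}) would force the third to vanish, contradicting (\ref{three}). Hence
$|J_i|>|\kappa_i|$ for $i=1,2$, and
\begin{equation}
\Pi_{a'}\cdot\Pi_a=\tfrac14\kappa_3(J_1\kappa_2+\kappa_1J_2),\qquad
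\kappa_3=\pm2 .
\end{equation}
This is even if $J_1$ and $J_2$ are both even. We may therefore take
$\beta_1=1$, with $n^1,l^1$ odd and $|n^1l^1|\geq3$.

Two of the $P^I_a$ vanish, so (\ref{pair}) makes all of them non-negative. By
(\ref{bulk}), the other stacks then have negative total $P^0$. By (\ref{pair}),
their total $P^i$ is positive. Thus $16-5P^i_a>0$, or
\begin{equation}
P^i_a\leq3\qquad(i=1,2,3).
\label{bound}
\end{equation}

Suppose first that $n^3=0$. Then $P^1_aP^2_a>0$, so $l^1l^2$ and $n^1n^2$ have
the same sign. Equations (\ref{O}) and (\ref{three}) give
$|l^1l^2|+|n^1n^2|=3\cdot2^{\beta_2}$. The left side is at least $4$, so
$\beta_2=1$. Because $|n^2l^2|>1$, the only solutions for
$(|n^1|,|l^1|,|n^2|,|l^2|)$ are $(1,3,3,1)$ and $(3,1,1,3)$. They have
$P^2_a\geq9$ and $P^1_a\geq9$ respectively, contradicting (\ref{bound}).

Hence $l^3=0$. We can arrange that all $n^i$ are positive and that
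$l^1>0>l^2\equiv-\ell$. Then
\begin{equation}
P^3_a=2^{\beta_3}l^1\ell\leq3,\qquad
\Pi_O\cdot\Pi_a=2^{-\beta_2}(n^1\ell-l^1n^2).
\end{equation}
If $\beta_2=1$ and $n^2$ is even, the bound forces $l^1=1$, $\ell=2$ and
$\beta_3=0$. Equation (\ref{three}) would then require
$\pm n^1-n^2=n^1-n^2/2$, which is impossible. In the remaining cases
$\kappa_2=2^{1-\beta_2}$, and
\begin{equation}
\Pi_{a'}\cdot\Pi_a=\tfrac12\kappa_3\,2^{-\beta_2}(n^1l^1-n^2\ell).
\end{equation}
The value $\kappa_3=-2$ needs $\beta_3=1$, and so $l^1=\ell=1$. The two numbers
in (\ref{three}) are then opposite, which is excluded. For $\kappa_3=2$ their
equality reads $(l^1-\ell)(n^1+n^2)=0$. We conclude that
\begin{equation}
l^1=\ell=1,\qquad n^1-n^2=\pm3\cdot2^{\beta_2},\qquad
|\nu_\pm|=2^{-1-\beta_2}(n^1\pm1)(n^2\mp1).
\end{equation}
The number of pairs is $\min|\nu_\pm|$. It is non-zero only if $n^1,n^2>1$, and
it increases along each branch of solutions. For $\beta_2=0$ the two branches
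begin at $(n^1,n^2)=(5,2)$ and $(3,6)$, with $3$ and $7$ pairs. For $\beta_2=1$
they begin at $(3,9)$ and $(9,3)$, with $5$ pairs. \hfill$\square$

\medskip
We use (\ref{stack}) with $\beta=(1,0,0)$. Then $J=(5,-4,0)$ and
$\kappa=(1,2,2)$, so $(\nu_+,\nu_-)=(-3,6)$. The stack consists of singly
wrapped D7$_3$-branes on an ordinary O7$_3$-plane. Its two-index states are
therefore modes of the eight-dimensional $SO(10)$ gauge multiplet, and they are
all antisymmetric. We obtain six $\rp{10}$'s, three $\rb{10}$'s and no symmetric
tensors, in agreement with $\Pi_O\cdot\Pi_a=3$. For the same reason, a $U(1)$
brane with these $v^i$ has no states of charge two.

\section{Models with Fluxes}

\subsection{$N_{flux}=96$}

We take the flux (\ref{flux}) with $j=2$, which fixes $g_s=1/\sqrt3$. To
describe the branes, define on the first torus
\begin{gather}
s_0=e_3-e_4,\qquad s_1=e_1+e_2,\qquad s_2=e_1-e_2,\qquad s_3=e_3+e_4,\nonumber\\
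u_1=e_3+e_1,\qquad u_2=e_3-e_1,\qquad u_3=e_2-e_4 .
\end{gather}
Under $R$ the vector $s_0$ is odd and $s_1,s_2,s_3$ are even. The odd part of
each $u_i$ is $s_0/2$, and the even parts are
\begin{equation}
2u_1^+=s_1+s_2+s_3,\qquad 2u_2^+=-s_1-s_2+s_3,\qquad 2u_3^+=s_1-s_2-s_3 .
\label{uplus}
\end{equation}
On the second and third tori define
\begin{align}
r&=e_1+e_2,& r_{1,2}&=e_1\pm e_3,& r_{3,4}&=e_2\pm e_4,\nonumber\\
w&=e_1+e_4,& w_{0,1}&=e_1\pm e_3,& w_{2,3}&=e_4\pm e_2 .
\end{align}
With $\hat w=w_1+w_2+w_3$ these vectors satisfy
\begin{equation}
r_1+r_2+r_3+r_4=2r,\qquad w_0+\hat w=2w .
\label{frames}
\end{equation}

The model is given in Table \ref{model}. Every entry respects (\ref{parity}).
The flipped generator is
\begin{equation}
X=\tfrac12\big(Q_a+5Q_b-5Q_{c_+}-5Q_{c_-}\big).
\label{X}
\end{equation}
We call the stacks that do not appear in (\ref{X}) hidden. The D9 stack $p$
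supplies negative D3 charge, as in \cite{MS}. The $62$ fractional D3-branes
cancel the twisted tadpoles left by the other stacks.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
stack&$N$&$v^1\,v^2\,v^3$&$(t^1,t^2,t^3)$&group\\ \hline\hline
$a$&5&$(5,1)(2,-1)(1,0)$&$(u_1,\,r,\,w_0)$&$U(5)$\\
$b$&1&$(5,1)(2,-1)(1,0)$&$(u_1,\,r,\,-w_0)$&$U(1)$\\
$c_\pm$&1&$(5,1)(2,-1)(1,0)$&$(u_2,\,r,\,\pm w_0)$&$U(1)^2$\\ \hline
$d$&2&$(5,1)(2,-1)(1,0)$&$(u_3,\,r,\,-w_0)$&$U(2)$\\
$p$&2&$(-7,1)(-8,1)(-3,1)$&$(u_1,\,r,\,w)$&$U(2)$\\
$q$&1&$(2,0)(0,1)(0,-1)$&$(s_0,\,r,\,w_0-w)$&$USp(2)$\\ \hline
$A_{ijm}$&1&$(2,0)(1,0)(1,0)$&$(s_i,\,\epsilon_{im}r_j,\,w_m)$&$USp(2)^{36}$\\
$B_{jm}$&1&$(2,0)(1,0)(1,0)$&$(s_0,\,r_j,\,w_m)$&$U(1)^{12}$\\
$B_{j0}$&1&$(2,0)(1,0)(1,0)$&$(s_0,\,r_j,\,-w_0)$&$U(1)^{4}$\\
$C_j$&1&$(2,0)(1,0)(1,0)$&$(s_1,\,-r_j,\,\sigma_jw_0)$&$USp(2)^4$\\
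$\tilde C_j$&1&$(2,0)(1,0)(1,0)$&$(s_3,\,-r_j,\,-\sigma_jw_0)$&$USp(2)^4$\\
$D_\pm$&1&$(2,0)(1,0)(1,0)$&$(s_2,\,\pm r_1,\,-w_0)$&$USp(2)^2$\\ \hline
\end{tabular}
\caption{The branes for $N_{flux}=96$ and $\beta=(1,0,0)$. There is one stack
for each value of the indices $i,m\in\{1,2,3\}$ and $j\in\{1,2,3,4\}$. The signs
are $\epsilon_{im}=1-2\delta_{im}$ and $\sigma_j=(1,1,1,-1)$.}
\label{model}
\end{table}

\paragraph{Supersymmetry.}
The D3-branes and $q$ satisfy (\ref{susy}) for all areas. The stacks $a$, $b$,
$c_\pm$ and $d$ require $(\chi_1,\chi_2)=(5\zeta,2\zeta)$ for some $\zeta>0$.
For $p$ we then find
\begin{equation}
L_p=(56-10\zeta^2-54i\zeta)(-3+i\chi_3).
\end{equation}
This is real when
\begin{equation}
\chi_3=\frac{81\zeta}{5\zeta^2-28},\qquad \zeta^2>\frac{28}{5},
\end{equation}
and its value $6(5\zeta^2-28)+54\zeta\chi_3$ is then positive. For example,
$\zeta=4$ gives torus areas $(10,\,8,\,81/13)$, all well above the string scale.

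\paragraph{Tadpoles.}
There are ten D7$_3$-branes, two branes $p$, one brane $q$ and $62$ D3-branes.
Their untwisted charges add up to
\begin{align}
\sum_xN_xP_x&=10\,(10,0,0,1)+2\,(-168,7,8,3)+(0,2,0,0)+62\,(2,0,0,0)\nonumber\\
&=(-112,16,16,16).
\end{align}
This is (\ref{bulk}) with $k=1$ and $N_{flux}=96$.

The twisted charges are listed in Table \ref{tad}. The D3 entries use
$\sum_i\epsilon_{im}=\sum_m\epsilon_{im}=1$ and $\sum_j\sigma_j=2$. Each column
sums to zero by (\ref{uplus}) and (\ref{frames}).

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
stacks&$\Sigma_1$&$\Sigma_2$&$\Sigma_3$&$\Sigma_4$&$\Sigma_5$\\ \hline\hline
$a,b,c_\pm,d$&$10\,rw_0$&$(8u_1^+-4u_3^+)w_0$&$(6u_1^+-2s_2)r$&$-s_0w_0$&0\\
$p$&$-14\,rw$&$-16\,u_1^+w$&$-6\,u_1^+r$&$s_0w$&$s_0r$\\
$q$&$2r(w_0-w)$&0&0&$s_0(w_0-w)$&$-s_0r$\\
$A$&$4\,r\hat w$&$8\,u_1^+\hat w$&$4\,u_1^+r$&0&0\\
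$B$&$4r(\hat w-w_0)$&0&0&0&0\\
$C,\tilde C$&0&$2(s_1-s_3)w_0$&$-2(s_1+s_3)r$&0&0\\
$D$&0&$-2\,s_2w_0$&0&0&0\\ \hline
\end{tabular}
\caption{Contributions to the twisted tadpoles (\ref{twisted}).}
\label{tad}
\end{table}

\paragraph{The massless $U(1)_X$.}
For the generator (\ref{X}) we have $\sum_xc_xN_x\Pi_x=\frac52\Delta$, where
\begin{equation}
\Delta=\Pi_a+\Pi_b-\Pi_{c_+}-\Pi_{c_-}.
\end{equation}
The untwisted part of $\Delta$ vanishes because the four stacks have the same
$v^i$. The two twisted parts that contain $t^3$ cancel between $a$ and $b$, and
between $c_+$ and $c_-$. What remains is
\begin{equation}
2(u_1-u_2)\otimes r\otimes(1,0)=4\,e_1\otimes r\otimes(1,0).
\end{equation}
This is invariant, so (\ref{GS}) holds.

\paragraph{K-theory.}
The visible stacks contribute $5\Pi_a+\Pi_b+\Pi_{c_+}+\Pi_{c_-}$ to (\ref{K}).
This differs from the invariant charge $\Delta$ by twice a sum of brane charges,
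so its intersection with every probe is even. The stacks $d$ and $p$ have $N=2$.
The stacks $q$, $A$, $C$, $\tilde C$ and $D$ are invariant and contribute
nothing.

Only the $B$ branes remain. They have zero intersection with a D3 probe, since
all $J_i$ vanish. For a D7$_1$ probe we have $J=(0,-1,1)$ and $\kappa_1=\pm2$,
so $\pi\cdot\Pi_B=\pm\frac12(\kappa_2-\kappa_3)$. Summing over $j$ at fixed
$m=0,\dots,3$ gives
\begin{equation}
\sum_{j=1}^4\pi\cdot\Pi_{B_{jm}}=\pm\big(t^2_\pi\cdot r-2\kappa_3\big).
\end{equation}
This is even because $t_\pi^2\cdot r\in\{0,\pm2\}$. Thus (\ref{K}) holds for all
probes.

\paragraph{The spectrum.}
Table \ref{sectors} applies (\ref{nu}) to the strings ending on $a$. The sectors
not listed are empty. Indeed, $c_\pm$ and $d$ have $J_1=\kappa_1=0$ with $a$,
while $A_{ijm}$, $B_{jm}$ and $B'_{jm}$ with $m\neq0$ have $J_3=\kappa_3=0$.

\begin{table}[ht]
\centering\small
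\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|l|}
\hline
$x$&$J_i$&$\kappa_i$&$(\nu_+,\nu_-)$&$SU(5)\times U(1)_X$ content\\ \hline\hline
$a'$&$(5,-4,0)$&$(1,2,2)$&$(-3,6)$&$6\times\rp{10}_1+3\times\rb{10}_{-1}$\\
$b'$&$(5,-4,0)$&$(1,2,-2)$&$(3,-6)$&$6\times\rb5_{-3}+3\times\rp5_3$\\
$b$&$(0,0,0)$&$(2,2,-2)$&$(-1,1)$&$\rp5_{-2}+\rb5_2$\\
$c_+'$&$(5,-4,0)$&$(-1,2,2)$&$(-2,9)$&$9\times\rp5_{-2}+2\times\rb5_2$\\
$c_-'$&$(5,-4,0)$&$(-1,2,-2)$&$(2,-9)$&$2\times\rp5_{-2}+9\times\rb5_2$\\ \hline
$d'$&$(5,-4,0)$&$(-1,2,-2)$&$(2,-9)$&$4\times\rp5_{1/2}+18\times\rb5_{-1/2}$\\
$p$&$(-6,6,-1)$&$(2,2,1)$&$(0,8)$&$16\times\rp5_{1/2}$\\
$p'$&$(-1,10,1)$&$(1,2,1)$&$(0,0)$&none\\
$q$&$(1,-2,1)$&$(1,2,1)$&$(0,0)$&none\\
$B_{j0},\,D_+$&$(1,-1,0)$&$(1,1,-2)$&$(0,0)$&none\\
$B_{j0}'$&$(1,-1,0)$&$(-1,1,-2)$&$(0,-1)$&$4\times\rb5_{-1/2}$\\
$C_j$&$(1,-1,0)$&$(1,-1,2\sigma_j)$&$(-\sigma_j,0)$&$2\times\rp5_{1/2}+6\times\rb5_{-1/2}$\\
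$\tilde C_j$&$(1,-1,0)$&$(1,-1,-2\sigma_j)$&$(\sigma_j,0)$&$6\times\rp5_{1/2}+2\times\rb5_{-1/2}$\\
$D_-$&$(1,-1,0)$&$(1,-1,-2)$&$(1,0)$&$2\times\rp5_{1/2}$\\ \hline
\end{tabular}
\caption{All chiral multiplets charged under $SU(5)$, from the sectors $xa$. The
last column is summed over $j$ and over hidden gauge indices.}
\label{sectors}
\end{table}

The hidden stacks give $4+16+2+6+2=30$ copies of $\rp5_{1/2}$ and
$18+4+6+2=30$ copies of $\rb5_{-1/2}$. The $SU(5)^3$ anomaly therefore cancels,
which is an independent check of Table \ref{tad}.

Singlets with $X=\pm5$ could arise in the sectors $b'b$, $c_\pm'c_\pm$, $bc_\pm$
and $c_-'c_+$. The sectors $b'b$ and $c_\pm'c_\pm$ are empty by the last remark
of section 3. The sectors $bc_\pm$ are empty because $J_1=\kappa_1=0$. The
sector $c_-'c_+$ has $J=(5,-4,0)$ and $\kappa=(1,2,-2)$, so it contains six
$\rp1_5$'s and three $\rp1_{-5}$'s.

The only other $X$-charged states are singlets with $X=\pm5/2$, which stretch
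from $b$ or $c_\pm$ to a hidden stack. Define
\begin{equation}
V=\Pi_{b'}+\Pi_{c_+}+\Pi_{c_-},\qquad
\Pi_{hid}=\sum_{x\ \mathrm{hidden}}N_x(\Pi_x+\Pi_{x'}).
\end{equation}
The net number of $\rp1_{-5/2}$'s is $\Pi_{hid}\cdot V$. Both $\Pi_{hid}$ and
$V-\Pi_a=\Pi_b+\Pi_{b'}-\Delta$ are invariant. Hence
\begin{equation}
\Pi_{hid}\cdot V=\Pi_{hid}\cdot\Pi_a=30-30=0 .
\end{equation}
Table \ref{spectrum} collects the results. The net chiral content is exactly
three families. As usual, the multiplicities refer to the orbifold point before
flux-induced masses are included. Such masses can lift vector-like pairs but
cannot change the net numbers.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
field&rep.&$(Q_a,Q_b,Q_{c_+},Q_{c_-})$&copies&conjugates&net\\ \hline\hline
$F,\,H$&$\rp{10}_1$&$(2,0,0,0)$&6&3&3\\
$\bar f$&$\rb5_{-3}$&$(-1,-1,0,0)$&6&3&3\\
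$l^c$&$\rp1_5$&$(0,0,-1,-1)$&6&3&3\\ \hline
$h$&$\rp5_{-2}$&$(1,-1,0,0)$&1&1&0\\
$h_+,\,h_-$&$\rp5_{-2}$&$(1,0,1,0),\ (1,0,0,1)$&$9+2$&$2+9$&0\\ \hline
&$\rp5_{1/2}$&$(1,0,0,0)$&30&30&0\\ \hline
\end{tabular}
\caption{The spectrum under $SU(5)\times U(1)_X$. In addition there are neutral
singlets, and equal numbers of $\rp1_{5/2}$ and $\rp1_{-5/2}$.}
\label{spectrum}
\end{table}

\paragraph{Yukawa couplings.}
In \cite{CMN} the global $U(1)$ symmetries forbid all three Yukawa couplings.
Here $F\bar f\bar h$ is neutral under every $Q_x$, and it is present at tree
level. To see this, first divide only by the $\Z_2$ that acts on
$\T^2_1\times\T^2_2$. The stacks $a$ and $b$ then form a single $N=2$ $U(6)$
theory. It has nine antisymmetric hypermultiplets $(\Psi_A,\tilde\Psi_A)$, and
its superpotential is proportional to $g\sum_A\tilde\Psi_A\Phi\Psi_A$, where
$\Phi$ is the adjoint chiral field.

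The second $\Z_2$ acts on the gauge indices by $\mathrm{diag}(1,1,1,1,1,-1)$.
The field $\Phi$ is odd, and $\Psi_A$ and $\tilde\Psi_A$ have opposite parities.
The surviving components of $\Phi$ are $h$ and $\bar h$. Six hypermultiplets
leave a pair $(F,\bar f)$, and the other three leave a pair $(\bar H,f)$ with
$f=\rp5_3$. Up to normalization and phases,
\begin{equation}
W\supset g\sum_{A=1}^6F_A\bar f_A\bar h+g\sum_{A=1}^3\bar H_Af_Ah .
\end{equation}

The cubic lepton coupling is forbidden. However, the sector $c_-'b$ has
$J=(5,-4,0)$ and $\kappa=(-1,2,2)$, so it contains nine $X$-neutral singlets
$\phi$ with charges $(0,1,0,1)$. The operator $\bar fl^ch_+\phi$ is then allowed
by all the $U(1)$ symmetries. We have not computed its coefficient. The
operators $FFh$ and $HHh$ have $Q_a=5$. As in any model where $SU(5)$ comes from
a $U(5)$ stack, they require non-perturbative effects \cite{BCLRW}.

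\subsection{$N_{flux}=64$, $48$ and $0$}

A bulk D3-brane consists of four fractional ones, so it has $P^0=8$ and no
twisted charge. It is supersymmetric and does not affect (\ref{K}) or
(\ref{GS}). At a generic point it has no massless strings to $a$, $b$ or
$c_\pm$. We can therefore lower the flux and add $(96-N_{flux})/8$ bulk
D3-branes without changing Table \ref{spectrum}.

With six bulk branes we can use (\ref{flux}) with $j=1$. This gives a second
supersymmetric vacuum, with $N_{flux}=48$.

With four bulk branes we can use the supersymmetry breaking flux of \cite{CMN},
which has $N_{flux}=64$. Its periods are multiples of $8$. This version
therefore also satisfies the more conservative quantization rule adopted, for
example, in \cite{AGL}.

With twelve bulk branes the flux is absent. The result is a supersymmetric
orientifold with an exact world-sheet description and no flux-induced
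Freed-Witten anomaly. It has properties 1--3 of the introduction.

\section{Conclusions}

We have constructed a flipped $SU(5)$ model on a toroidal orientifold with
exactly three net families, the GUT and electroweak Higgs multiplets, and no
adjoint or symmetric tensor of $SU(5)$. It satisfies the tadpole, K-theory and
Green-Schwarz conditions together with a supersymmetric flux. The twisted
charges of rigid branes make this possible. They allow the $U(5)$ stack to be
parallel to its image on one torus, which gives the GUT Higgs fields, while its
intersection number with that image is three. We also showed that the three
resulting $\rp{10}+\rb{10}$ pairs are the fewest that factorizable branes allow
in this background.

Several problems remain. The vector-like sector is large, so $SU(5)$ is not
asymptotically free. Some of these states have fractional electric charge and
are chiral under the hidden gauge groups. They can become massive only when
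those groups are broken or confine, and we have not shown that this happens. We
have not generated the down-type and missing partner couplings, and the K\"ahler
moduli are only partly fixed. In the flux vacua the hidden D9 stack $p$ needs
the Freed-Witten treatment of \cite{CU,MS}. Recombining $p$ with its image into
a D7-brane would not break $SU(5)\times U(1)_X$, and it would be useful to learn
how much of the extra matter this removes.

\end{document}
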